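\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Span}{span}
\setlist[enumerate]{leftmargin=*,topsep=4pt,itemsep=3pt}

\begin{document}
\begin{center}
{\LARGE Fuglede's conjecture holds on $\Z_{p^aq^br}$ for $2<r<p<q$\\[4pt]
and on $\Z_{p^aM}$ for square-free $M$\par}
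\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $r<p<q$ be odd primes. We show that the spectral subsets of
$\Z_{p^aq^br}$ are tiles, with no bound on $a$ or $b$. We reach the same
conclusion in $\Z_{p^aM}$ for any prime $p$ and any square-free $M$.
Our main theorem contains the two-prime theorem of Song and Wang and the
spectral-to-tiling theorem of Tan and Zhang for square-free orders. It places
no restriction on odd primes that do not divide the cardinality of the set.
In particular, a set of $2^\alpha p^\beta$ integers is spectral exactly when
it tiles $\Z$. To each base-$p$ digit, for $p$ odd, we attach an orthogonal
projection. A determinant bounds the ranks of these projections from above,
and Kraft's inequality bounds them from below. The two bounds meet, and the
case of equality yields a tiling complement.
\end{abstract}

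\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.}
Primary 43A46. Secondary 05B45.\\
\textit{Key words and phrases.} Fuglede's conjecture, spectral sets, local
translations, cyclotomic determinants, Kraft's inequality.}
\endgroup

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A bounded measurable set $\Omega\subset\mathbb R^d$ of positive measure is
\emph{spectral} when some family of exponentials is an orthogonal basis of
$L^2(\Omega)$. Fuglede~\cite{Fuglede} conjectured that these are exactly the
sets that tile $\mathbb R^d$ by translations. Tao~\cite{Tao} and
Kolountzakis and Matolcsi~\cite{KM} found the first counterexamples to the two
implications, and Zhang~\cite{ZhangPlane} has recently given counterexamples
in the plane. The line is the remaining case. The reductions of Dutkay and
Lai~\cite{DL} and the rationality theorem of Fu and Song~\cite{FS} make it
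equivalent to the same question for all finite cyclic groups.

Put $\zeta_N=e^{2\pi i/N}$. Two subsets $A,B$ of $\Z_N=\Z/N\Z$ of the same
size $n\ge1$ form a \emph{spectral pair} when the matrix
$(\zeta_N^{xy})_{x\in A,\,y\in B}$ has orthogonal rows. We then call $A$
spectral. The set $A$ \emph{tiles} $\Z_N$ when addition maps $A\times C$
bijectively onto $\Z_N$ for some set $C$.

\subsection*{The tiling-to-spectral direction}

{\L}aba~\cite{Laba} proved that the conditions (T1) and (T2) of Coven and
Meyerowitz~\cite{CM} imply spectrality. A tile satisfies them if its
cardinality has at most two prime divisors~\cite{CM}. More generally, it
satisfies them if the cardinalities of the tile and of its complement in
$\Z_N$ share at most two prime divisors~\cite[Section~6]{LL}. These results
suffice for the corollary below. Prajapati's preprint~\cite{Prajapati} gives
a proof of (T2) for every tile.

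\subsection*{From spectrality to tiling}

Different letters denote different primes in this paragraph. Spectral sets
were shown to tile for the orders $p^aq$ in~\cite{MK}, $p^aq^2$
in~\cite{KMSV}, and $p^aqr$ in~\cite{ZhangRing}. Fallon, Kiss, Mayeli, and
Somlai~\cite{FKMS} treated $p^2q^2r$ with $r>p^2q^2$. After work of
Somlai~\cite{Somlai} on rapidly growing primes, Tan and Zhang~\cite{TZ}
settled all square-free orders. Song and Wang~\cite{SW}, building on
Malikiosis~\cite{Malikiosis}, settled all orders $p^aq^b$. Fan and
Kiss~\cite{FK} independently proved that in $\Z_{p^aq^b}$ even a
positive-definite weak tiling implies a tiling. They also showed that this
stronger implication fails for three primes.

We go beyond two primes in two ways. We add a third prime while keeping two
unbounded exponents, and we discard primes that do not divide $|A|$. For a
nonempty $A\subseteq\Z_N$, let $N_A$ be the largest divisor of $N$ whose prime
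factors all divide $|A|$.

\begin{theorem}\label{thm:main}
Let $A$ be a spectral subset of $\Z_N$. Then $A$ tiles $\Z_N$ in each of the
following cases, where $p,q,r$ are primes and $a,b\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_A=p^aq^br$ with $r<p<q$, and $N/N_A$ is odd.
\item $N_A=p^aq^b$, and $N/N_A$ is odd.
\item $N_A=p^aM$, where $p\nmid M$ and $M$ divides $|A|$.
\end{enumerate}
\end{theorem}

The quotient $N/N_A$ is odd unless $N$ is even and $|A|$ is odd. In (iii), a
square-free $M$ divides $|A|$ automatically. If $N$ has two prime divisors,
then either $N_A=N$ or $N_A$ has at most one prime divisor. Thus
Theorem~\ref{thm:main} contains the theorem of Song and Wang.

\begin{corollary}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fuglede's conjecture holds on $\Z_{p^aq^br}$ for all primes $2<r<p<q$
and all $a,b\ge0$.
\item It holds on $\Z_{p^aM}$ for every prime $p$, every $a\ge0$, and every
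square-free $M$.
\item A set $A\subset\Z$ of cardinality $2^\alpha p^\beta$, with $p$ prime and
$\alpha,\beta\ge0$, has a spectrum in $\mathbb R/\Z$ if and only if it tiles
$\Z$.
\end{enumerate}
\end{corollary}

We do not settle the conjecture for all cyclic groups. In particular, we have
not removed the condition $r<p$ in (i) or the parity condition in (i) and
(ii). Case (ii) is proved by reduction to the two-prime theorem
of~\cite{SW,FK}. Cases (i) and (iii) do not use that theorem.

\subsection*{Earlier methods and our argument}

The closest earlier method is the elimination theorem of Tan and
Zhang~\cite[Theorem~2.3]{TZ}. It removes from a spectral pair an odd prime
that divides $N$ exactly once and does not divide $|A|$. For odd $M$, part (b)
of the corollary already follows from this theorem and a count of fibers as
in~\cite[Proposition~4.2]{FKMS}. Their elimination does not apply to the
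prime $2$, to higher prime powers, or to primes dividing $|A|$.

We start from their observation that certain Gram matrices have a common
off-diagonal part. We combine it with a commutation relation between row and
column classes, which appears in the proof of~\cite[Lemma~4.2]{SW}.
Section~\ref{sec:split} deduces the following for each odd prime $p$ and each
digit position $j$. A translation that changes the $j$th base-$p$ digit keeps
one part of every row class in place, and carries the orthogonal part to the
next class. This alternative was suggested by the two orientations of stripes
in~\cite{Prajapati}. Let $Q_{p,j}$ project onto the moving parts.
Section~\ref{sec:rank} proves, for every spectral pair of size $n$, that
\[
\sum_j\rank Q_{p,j}\le n\,v_p(n),
\]
where $v_p$ is the $p$-adic valuation. If $p\nmid n$, all these projections
vanish and the whole $p$-coordinate can be removed.

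For the lower bound we identify the points of $A$ by reading their digits one
at a time. Section~\ref{sec:active} shows that, in case (i), the order of
reading can be chosen so that each branching contributes to the rank of the
corresponding projection. Kraft's inequality then gives
\[
\log p\sum_j\rank Q_{p,j}+\log q\sum_k\rank Q_{q,k}\ge n\log(n/r).
\]
Since $r\mid n$, equality holds. Section~\ref{sec:count} concludes that
branching occurs at a fixed set of digits, and the remaining digits form a
tiling complement. In case (iii) the same count is made in characteristic $2$,
where roots of unity of $2$-power order become equal to $1$.

\section{Fourier notation and digit trees}\label{sec:notation}

\subsection{Coordinates and vanishing sums}

Write $N=\prod_\ell\ell^{a_\ell}$ and $G=\prod_\ell\Z_{\ell^{a_\ell}}$. Send a
point $x$ to its residues $x_\ell$, and a frequency $y$ to the residues
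$y_\ell=(N/\ell^{a_\ell})^{-1}y$. Both maps are isomorphisms onto $G$, and
$\zeta_N^{xy}$ becomes the symmetric pairing
\[
\chi(x,y)=\prod_\ell\zeta_{\ell^{a_\ell}}^{x_\ell y_\ell}.
\]
From now on $(A,B)$ is a spectral pair of size $n$ in $G$. So is $(B,A)$.

For $d\mid N$, a \emph{class modulo $d$} is a coset of $dG$. The function
$\chi(z,\cdot)$ is constant on the classes modulo $\ord(z)$. The
\emph{$p$-part} of $z$ is obtained by setting all coordinates other than $z_p$
to zero, and $z$ is a \emph{$p$-element} if it equals its $p$-part.

A \emph{level} is a pair $(p,j)$ with $1\le j\le a_p$. The
\emph{$(p,j)$-digit} of $z$ is the coefficient of $p^{j-1}$ in the base-$p$
expansion of $z_p$. We say that $z$ has \emph{$p$-level $j$} if $p^{j-1}$
divides $z_p$ and $p^j$ does not. Thus $x-x'$ has $p$-level $j$ when the
base-$p$ digits of $x$ and $x'$ first differ in position $j$.

Put
\[
\mu(z)=\frac1n\sum_{y\in B}\chi(z,y).
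\]
Two elements of the same order differ by multiplication by a unit modulo $N$.
The values of $\mu$ at them are therefore Galois conjugate, and
\begin{equation}\label{eq:zeros}
x,x'\in A,\quad x\ne x',\quad\ord(z)=\ord(x-x')
\quad\Longrightarrow\quad\mu(z)=0.
\end{equation}
In particular, $(A,uB)$ is spectral for every unit $u$.

We need two standard facts about vanishing sums.

\begin{lemma}\label{lem:coeff}
Let $p\nmid m$, let $j\ge1$, and let $\xi$ be a primitive $p^j$th root of
unity. If $\sum_{c\in\Z_{p^j}}s_c\xi^c=0$ with $s_c\in\Q(\zeta_m)$, then
$s_{c+p^{j-1}}=s_c$ for all $c$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\xi$ over $\Q(\zeta_m)$ is
$\sum_{i=0}^{p-1}X^{ip^{j-1}}$. Its multiples of degree less than $p^j$ have
the stated periodicity.
\end{proof}

For a prime $\ell\mid d$, an \emph{$\ell$-line modulo $d$} is a set of $\ell$
points of $G$ that are congruent modulo $d/\ell$ and pairwise incongruent
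modulo $d$.

\begin{lemma}\label{lem:lines}
Let $z$ have order $d=p^sq^t$ with $s,t\ge1$. If $D\subseteq G$ satisfies
$\sum_{y\in D}\chi(z,y)=0$, then every point of $D$ lies on a $p$-line or a
$q$-line modulo $d$ contained in $D$.
\end{lemma}

\begin{proof}
A vanishing sum of $d$th roots of unity with nonnegative integer coefficients
is a sum of rotated regular $p$-gons and $q$-gons~\cite[Theorem~3.3]{LamLeung}.
The character $\chi(z,\cdot)$ identifies $G/dG$ with the $d$th roots of unity.
Choose a polygon through the image of the given point and lift its vertices
to $D$.
\end{proof}

\subsection{Digit trees}\label{sec:trees}

Let $F$ be a nonempty subset of $\Z_{p^a}\times\Z_{q^b}$, where $p\ne q$ and
$a,b\ge0$. A \emph{digit tree} on $F$ is a rooted tree whose vertices are
subsets of $F$, each carrying a \emph{state} $(j,k)$. The root is $F$, with
state $(1,1)$. A vertex of state $(a+1,b+1)$ is a leaf. Any other vertex
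\emph{reads} one of the available levels, namely $(p,j)$ if $j\le a$, or
$(q,k)$ if $k\le b$. Its children are its nonempty subsets with a given value
of that digit. They have state $(j+1,k)$ or $(j,k+1)$, respectively.

A vertex of state $(j,k)$ is thus the intersection of $F$ with a class modulo
$p^{j-1}q^{k-1}$. The leaves are the points of $F$, and each path from the root
to a leaf reads every level once. A vertex is \emph{branching} if it has at
least two children. Let $S(x)$ be the set of levels read at the branching
vertices above $x$, and put
\[
L(x)=\prod_{(\ell,i)\in S(x)}\ell .
\]
The tree is \emph{balanced} if every branching vertex that reads an
$\ell$-digit has $\ell$ children of equal size.

When $N=p^aq^bM$ with $M$ prime to $pq$, a \emph{fiber} of a set in $G$ is a
nonempty intersection with a class modulo $M$. We regard it as a subset of
$\Z_{p^a}\times\Z_{q^b}$. Part (a) of the next lemma is the usual consequence
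of Kraft's inequality~\cite[Chapter~5]{CT}. Part (b) uses the standard
complement of~\cite{CM}.

\begin{lemma}\label{lem:kraft}
Let $N=p^aq^bM$ as above, let $X\subseteq G$ have $n\ge1$ points, and choose a
digit tree on each fiber of $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\sum_{x\in X}\log L(x)\ge n\log(n/M)$. If equality holds, then
$L(x)=n/M$ for all $x$, and all the trees are balanced.
\item If equality holds and $S(x)$ does not depend on $x\in X$, then $X$
tiles $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put mass $1$ at each root. A nonbranching vertex passes its mass to its
child. A branching vertex that reads an $\ell$-digit passes $1/\ell$ of its
mass to each of its at most $\ell$ children. The leaf $x$ receives $1/L(x)$,
so $\sum_x1/L(x)\le M$. By concavity,
\[
\frac1n\sum_x\log\frac1{L(x)}
\le\log\Bigl(\frac1n\sum_x\frac1{L(x)}\Bigr)\le\log\frac Mn.
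\]
In the case of equality, every leaf has mass $M/n$ and no mass is lost. Each
branching vertex then has all $\ell$ children, and the size of a vertex is
proportional to its mass.

(b) Let $S$ be the common value of $S(x)$. Let $C$ consist of the elements of
$\Z_{p^a}\times\Z_{q^b}\times\{0\}$ whose digits at all levels in $S$ vanish.
Then $|C|=p^aq^b/(n/M)=N/n$. Suppose $x+c=x'+c'$ with $x\ne x'$ in $X$ and
$c,c'\in C$. The points $x,x'$ lie in one fiber and separate at a branching
vertex. If that vertex reads $(\ell,i)$, then $(\ell,i)\in S$ and $x-x'$ has
$\ell$-level $i$. But $c$ and $c'$ have the same $(\ell,i)$-digit, so $c'-c$
cannot have $\ell$-level $i$. Hence addition is injective on $X\times C$.
\end{proof}

The next proof compares denominators at two primes, in the spirit
of~\cite[Section~5]{SW}.

\begin{lemma}\label{lem:unique}
Two balanced digit trees on the same set $F$ give the same set $S(x)$ for
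every $x\in F$.
\end{lemma}

\begin{proof}
We use induction on $a+b$, the case $a+b=0$ being trivial. Call the trees
$\cT_1,\cT_2$, and suppose by symmetry that the root of $\cT_1$ reads $(p,1)$.
If this digit is constant on $F$, no vertex reading it branches. We delete the
digit and apply the induction hypothesis.

Otherwise the $(p,1)$-digit is uniformly distributed on $F$. Call a vertex of
$\cT_2$ \emph{early} if its state has the form $(1,k)$. We claim that the
$(p,1)$-digit is uniform on every early vertex. It suffices to pass this
property from an early branching vertex $D$ that reads $(q,k)$ to its children.
Let $m_{il}$ be the proportion of points of $D$ with $(p,1)$-digit $i$ and
$(q,k)$-digit $l$. Then
\begin{equation}\label{eq:margins}
\sum_lm_{il}=1/p,\qquad\sum_im_{il}=1/q.
\end{equation}

Each child of $D$ is partitioned by vertices of $\cT_2$ that read $(p,1)$.
Their sizes relative to $D$ are powers of $1/q$, and on each of them the
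$(p,1)$-digit is uniform or constant. Therefore $m_{il}-m_{i'l}\in\Z[1/q]$.

The set $D$ is also partitioned by vertices $D'$ of $\cT_1$ that read $(q,k)$.
On each $D'$ the $(p,1)$-digit is constant, and the $(q,k)$-digit is uniform or
constant. Counting branching ancestors, write $|D|=q^{-s}|F|$ and
$|D'|=p^{-t}q^{-s'}|F|$. A branching ancestor of $D'$ that reads $(q,k')$ is a
subset of the ancestor of $D$ that reads $(q,k')$, so the latter also
branches. Thus $s'\le s$ and $|D'|/|D|\in\Z[1/p]$. It follows that
$m_{il}-m_{il'}\in\Z[1/p]$.

Consequently
\[
m_{il}-m_{i'l}-m_{il'}+m_{i'l'}\in\Z[1/p]\cap\Z[1/q]=\Z.
\]
By \eqref{eq:margins}, this number has absolute value at most
$2/\max(p,q)<1$, so it is zero. Summing over $i',l'$ gives $m_{il}=1/(pq)$ and
proves the claim.

In particular, $(p,1)$ belongs to every $S(x)$ in both trees. Intersect both
trees with a class modulo $p$ and delete the $(p,1)$-digit. By the claim, the
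resulting trees are balanced, and each remaining vertex branches if and only
if it did before. The induction hypothesis completes the proof.
\end{proof}

\section{Local translations at one level}\label{sec:split}

\subsection{Row classes}

Give $\C^B$ the inner product
$\langle f,f'\rangle=n^{-1}\sum_{y\in B}f(y)\overline{f'(y)}$. For $z\in G$
put $e_z=\chi(z,\cdot)|_B$. Then $\langle e_z,e_{z'}\rangle=\mu(z-z')$, and the
vectors $e_x$ with $x\in A$ form an orthonormal basis. For $X\subseteq G$, let
\[
V_X=\Span\{e_x:x\in A\cap X\},
\]
and let $P_X$ be the orthogonal projection onto $V_X$. Its matrix is
\begin{equation}\label{eq:kernel}
(P_X)_{y,y'}=\frac1n\sum_{x\in A\cap X}\chi(x,y-y').
\end{equation}
Let $T_g$ be multiplication by $e_g$, so that $T_ge_z=e_{z+g}$. All these
matrices have entries in the ring $\cO=\Z[\zeta_N,1/n]$.

In Sections~\ref{sec:split} and~\ref{sec:rank} we fix an odd prime $p$ and
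write $a=a_p$. Let $g_j$ be the $p$-element with coordinate $p^{j-1}$.

\begin{lemma}\label{lem:commute}
Let $C$ be a class modulo $p^j$, where $0\le j\le a$. Then $P_C$ commutes with
$T_{g_{j+1}}$. Hence it commutes with multiplication by every function of
$y_p\bmod p^{a-j}$.
\end{lemma}

\begin{proof}
For $x\in A\cap C$ and $x'\in A\setminus C$, the elements $x+g_{j+1}-x'$ and
$x-x'$ have the same order. By \eqref{eq:zeros}, the unitary $T_{g_{j+1}}$
preserves $V_C$. The multiplication operators in question are the polynomials
in $T_{g_{j+1}}$.
\end{proof}

\subsection{The fixed part and the moving part}

\begin{lemma}\label{lem:split}
For $1\le j\le a$ there is an orthogonal projection $Q=Q_{p,j}$ on $\C^B$,
with entries in $\cO$, that commutes with $T_{g_j}$ and with $P_C$ for every
class $C$ modulo $p^j$. For every such $C$ and every multiple $g$ of $g_j$,
\begin{equation}\label{eq:split}
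T_g(I-Q)V_C=(I-Q)V_C,\qquad T_gQV_C=QV_{C+g}.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=T_{g_j}$. Fix a class modulo $p^{j-1}$, and list its subclasses modulo
$p^j$ as $C_i=C_0+ig_j$. By Lemma~\ref{lem:commute}, $T^p$ commutes with each
$P_{C_i}$. The projection
\[
R_i=T^{-i}P_{C_i}T^i
\]
therefore depends only on $i$ modulo $p$. Its range is spanned by the vectors
$e_{x-ig_j}$ with $x\in A\cap C_i$.

\smallskip
\noindent\textit{Two relations.}
Let $i\ne i'$, $x\in A\cap C_i$, and $x'\in A\cap C_{i'}$. Both
$(x'-i'g_j)+g_j-(x-ig_j)$ and $x'-x$ have $p$-level $j$, and their other
coordinates agree. By \eqref{eq:zeros},
\begin{equation}\label{eq:rel1}
R_iTR_{i'}=0\qquad(i\ne i').
\end{equation}
We also claim that
\begin{equation}\label{eq:rel2}
(R_i-R_{i'})T=T(R_i-R_{i'}).
\end{equation}
Since $T$ is diagonal, we must show that $(R_i)_{y,y'}$ is independent of $i$
whenever $(y-y')_p$ has order at least $p^j$. If the order exceeds $p^j$, this
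entry is zero by Lemma~\ref{lem:commute}. If the order is $p^j$, write
$\chi(x,y-y')=\xi^{x_p}\psi(x)$, where $\xi$ is a primitive $p^j$th root of
unity and $\psi(x)\in\Q(\zeta_{N/p^a})$. Let $s_c$ be the sum of $\psi(x)$ over
the points $x\in A$ with $x_p\equiv c\pmod{p^j}$. Orthogonality of the columns
$y,y'$ gives $\sum_cs_c\xi^c=0$. If $c$ is the residue of $C_0$, then
\eqref{eq:kernel} gives
\[
(R_i)_{y,y'}=n^{-1}\xi^cs_{c+ip^{j-1}}.
\]
This is independent of $i$ by Lemma~\ref{lem:coeff}.

\smallskip
\noindent\textit{The common part.}
For $i\notin\{i',i''\}$, the two relations give
\[
R_i(R_{i'}-R_{i''})T=R_iT(R_{i'}-R_{i''})=0.
\]
Hence $W_i=R_iR_{i'}$ does not depend on the choice of $i'\ne i$. Taking
adjoints gives $W_{i'}=W_i^*$ whenever $i'\ne i$. Since $p\ge3$, any two
indices can be compared with a third. All the $W_i$ are therefore equal to one
self-adjoint operator $W$. Thus the $R_i$ commute, and $W$ is the projection
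onto the intersection of the ranges of any two of them. For $i'\ne i$,
\[
2(R_i-W)=(R_i-R_{i'})^2+(R_i-R_{i'}),
\]
so $R_i-W$ commutes with $T$. It follows that
\[
P_{C_i}=T^iR_iT^{-i}=(R_i-W)+T^iWT^{-i}.
\]
The two summands are mutually orthogonal projections. Conjugation by $T$ fixes
the first, and takes the second to the corresponding summand for $C_{i+1}$.
Let $Q$ be the sum of the second summands over all classes modulo $p^j$. It has
all the stated properties.
\end{proof}

We record one consequence. Suppose $x,x'\in A$ and $x-x'$ has $p$-level $j$.
Let $g$ be the $p$-part of $x-x'$, and let $C$ be the class of $x$ modulo
$p^j$. By \eqref{eq:split}, $(I-Q)e_{x'+g}$ lies in the space of the class of
$x'$. Therefore
\begin{equation}\label{eq:partner}
(I-Q)e_x=P_C(I-Q)(e_x-e_{x'+g}).
\end{equation}
In particular, $Qe_x=e_x$ if $x-x'$ is a $p$-element.

\subsection{Exchanging the two sets}

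We call the level $(p,j)$ \emph{active} at $(x,y)\in A\times B$ if
\[
\bigl((I-Q_{p,j})e_x\bigr)(y)=0.
\]
At such a pair $|(Q_{p,j}e_x)(y)|=1$. Since
$\rank Q_{p,j}=\sum_{x\in A}\|Q_{p,j}e_x\|^2$, we obtain
\begin{equation}\label{eq:activecount}
\#\{(x,y):(p,j)\text{ is active at }(x,y)\}\le n\rank Q_{p,j}.
\end{equation}

Objects attached to the pair $(B,A)$ will carry a prime. Thus
$e'_y=\chi(\cdot,y)|_A$, and $Q'_{p,j}$ acts on $\C^A$. Define
$\Psi:\C^A\to\C^B$ by $\Psi f=\sum_{x\in A}\overline{f(x)}e_x$. This map is a
scalar multiple of an antiunitary map, and
\[
\Psi\one_x=e_x,\qquad\Psi e'_y=n\one_y\qquad(x\in A,\ y\in B).
\]

\begin{lemma}\label{lem:dual}
We have $\Psi Q'_{p,a+1-j}=Q_{p,j}\Psi$. Consequently, $(p,j)$ is active at
$(x,y)$ for $(A,B)$ if and only if $(p,a+1-j)$ is active at $(y,x)$ for
$(B,A)$.
\end{lemma}

\begin{proof}
Write $Q=Q_{p,j}$, $Q'=Q'_{p,a+1-j}$, $T=T_{g_j}$, and $g'=g_{a+1-j}$. Define
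$Xe_x=\chi(x,g')e_x$ for $x\in A$. This operator is scalar on $V_C$ for each
class $C$ modulo $p^j$, and $\chi(g_j,g')=\zeta_p$. By \eqref{eq:split},
$XT=TX$ on $\ker Q$ and $XT=\zeta_pTX$ on $\Ran Q$. Hence
\[
\ker Q=\ker(XT-TX)=\ker(T^{-1}X^{-1}-X^{-1}T^{-1}).
\]
In the same way $\ker Q'=\ker(X'T'-T'X')$, where $T'$ is multiplication by
$\chi(\cdot,g')$ and $X'e'_y=\chi(g_j,y)e'_y$. Evaluating on $\one_x$ and on
$e'_y$ gives $\Psi T'=X^{-1}\Psi$ and $\Psi X'=T^{-1}\Psi$. So $\Psi$ maps
$\ker Q'$ onto $\ker Q$, and the orthogonal complements correspond as well.
Finally, $\langle(I-Q)e_x,\one_y\rangle$ vanishes if and only if
$\langle\one_x,(I-Q')e'_y\rangle$ does.
\end{proof}

\section{Rank bounds from a determinant}\label{sec:rank}

\subsection{The total rank at one prime}

\begin{theorem}\label{thm:rank}
For every spectral pair of size $n$ in a finite cyclic group and every odd
prime $p$,
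\[
\sum_{j=1}^{a}\rank Q_{p,j}\le n\,v_p(n).
\]
\end{theorem}

\begin{proof}
\textit{One level.}
Fix $j$ and write $T=T_{g_j}$ and $Q=Q_{p,j}$. For $i\in\Z_p$, let $P_i$
project onto the span of the $e_x$, $x\in A$, with $(p,j)$-digit $i$. Let $E_i$
be multiplication by the indicator of the points $y\in B$ with
$(p,a+1-j)$-digit $i$. Put
\[
K_j=\sum_iE_iP_i,\qquad H=\sum_i\zeta_p^iE_i.
\]
Each $E_i$ is a polynomial in $T$, so $K_j$ commutes with $Q$.

On $\ker Q$ the $P_i$ commute with $T$, and hence with every $E_{i'}$. There
$K_j$ is an orthogonal projection.

We have $T=H\Lambda$, where $\Lambda$ is multiplication by a function of
$y_p\bmod p^{a-j}$. By Lemma~\ref{lem:commute}, $\Lambda$ commutes with the
$P_i$. On $\Ran Q$, equation \eqref{eq:split} therefore gives
$HP_iH^{-1}=P_{i+1}$. Since $E_i=p^{-1}\sum_{s=0}^{p-1}\zeta_p^{-is}H^s$, it
follows that on $\Ran Q$
\[
K_j^*K_j=\sum_iP_iE_iP_i=\frac1p\sum_iP_i=\frac1pI.
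\]
Let $\lambda_j$ be the leading coefficient of the polynomial $\det(I+tK_j)$.
The space $\ker Q$ contributes a power of $1+t$ to this polynomial. Thus
\begin{equation}\label{eq:lambda}
\lambda_j=\det\bigl(K_j|_{\Ran Q}\bigr),\qquad
|\lambda_j|^2=p^{-\rank Q_{p,j}}.
\end{equation}

\smallskip
\noindent\textit{The product over all levels.}
Put $Z_j=I+tK_j$. Fix $x\in A$, and let $C^j$ be its class modulo $p^j$. On
$V_{C^j}$, the operator $Z_j$ acts as $I+tE_i$, where $i$ is the $(p,j)$-digit
of $x$. This is multiplication by a function $\phi_{j,x}$ of
$y_p\bmod p^{a-j+1}$ with values in $\{1,1+t\}$. By Lemma~\ref{lem:commute}, it
preserves $V_{C^{j-1}}$, which contains $V_{C^j}$. Starting from
$e_x\in V_{C^a}$, we get
\[
Z_1\cdots Z_ae_x=\phi_{1,x}\cdots\phi_{a,x}\,e_x.
\]

Let $U$ be the matrix with columns $e_x$, $x\in A$. We have shown that
$Z_1\cdots Z_aU$ has entries in $\Z[\zeta_N][t]$. The leading coefficient
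$\lambda_1\cdots\lambda_a\det U$ of its determinant is therefore an algebraic
integer, and so is its squared modulus. By \eqref{eq:lambda} and
$|\det U|^2=n^n$, this squared modulus is the rational number
\[
n^n\,p^{-\sum_j\rank Q_{p,j}}.
\]
It must be an integer, which proves the theorem.
\end{proof}

\subsection{Removing an odd prime}

For $a=1$ the following lemma is~\cite[Theorem~2.3]{TZ}.

\begin{lemma}\label{lem:remove}
If the odd prime $p$ does not divide $n$, then deletion of the $p$-coordinate
is injective on $A$ and on $B$. The images form a spectral pair in the cyclic
group of order $N/p^a$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rank}, every $Q_{p,j}$ is zero. The projections $P_i$ at
level $j$ in the preceding proof then commute with $T_{g_j}$, so
\[
Y_j=\sum_{i=0}^{p-1}T_{g_j}^{-i}P_i
\]
is unitary. On $V_{C^j}$ it acts as $T_{g_j}^{-i}$, where $i$ is the
$(p,j)$-digit of $x$, and it preserves that space. Hence
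$Y_1\cdots Y_ae_x=e_{x^\circ}$, where $x^\circ$ is $x$ with its $p$-coordinate
set to zero. The square matrix $(\chi(x^\circ,y))_{x\in A,\,y\in B}$ thus has
orthogonal rows. Its entries do not involve the $p$-coordinates, and it has no
repeated row or column.
\end{proof}

\section{Active levels for two primes}\label{sec:active}

In this section $N=p^aq^br$ with primes $r<p<q$, and fibers are taken modulo
$r$. Both $p$ and $q$ are odd, so Section~\ref{sec:split} applies to each of
them. We will not use the order between $p$ and $q$.

Fix $1\le j\le a$, $1\le k\le b$, and a class $\Gamma$ modulo
$p^{j-1}q^{k-1}$. The \emph{type} of a point of $\Gamma$ is the pair formed by
its $(p,j)$-digit and its $(q,k)$-digit. Let $F$ be the intersection of
$\Gamma$ with one fiber of $A$, and assume that both digits are nonconstant on
$F$. Put
\[
d=p^{a+1-j}q^{b+1-k}.
\]
All lines in this section are lines modulo $d$.

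Some two points of $F$ have types that differ in both entries. Indeed, take
two points with different first entries. If their second entries agree, a
point with another second entry differs in both entries from one of them.
The difference of such a pair has order $d$, so $\mu$ vanishes at the elements
of order $d$. By Lemma~\ref{lem:lines},
\begin{equation}\label{eq:online}
\text{every }y\in B\text{ lies on a $p$-line or a $q$-line contained in }B.
\end{equation}

\subsection{Activity along a line}

The next lemma also holds with $(p,j)$ and $(q,k)$ interchanged.

\begin{lemma}\label{lem:along}
Let $x\in F$, and let $\mathcal L\subseteq B$ be a $p$-line.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If two distinct points $y,y'\in\mathcal L$ have the same $r$-coordinate,
then $(p,j)$ is active at $(x,y)$.
\item If the points of $(A\cap\Gamma)\setminus F$ have at most one type, then
$(p,j)$ is active at $(x,y)$ for every $y\in\mathcal L$.
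\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x'\in F$ whose $(p,j)$-digit differs from that of $x$. Let $g$ be the
$p$-part of $x'-x$, and put $z=x+g$. Then $z-x'$ is a $q$-element.

We first check that $e_z\in V_\Gamma$. Let $x''\in A\setminus\Gamma$. If
$x''\not\equiv x\pmod{p^{j-1}}$, then $z-x''$ has the same order as $x-x''$.
Otherwise $x''\not\equiv x\pmod{q^{k-1}}$, and $z-x''$ has the same order as
$x'-x''$. In both cases $\mu(z-x'')=0$ by \eqref{eq:zeros}.

Define the function $\gamma$ on $B$ by $(I-Q_{p,j})e_x=\gamma e_x$. Let $C,C'$
be the classes of $x,x'$ modulo $p^j$. Applying \eqref{eq:split} to
$e_z=T_ge_x$ gives
\[
\gamma e_z=P_Ce_z\in V_{C\cap\Gamma},\qquad
(1-\gamma)e_z=P_{C'}e_z\in V_{C'\cap\Gamma}.
\]
Divide the first function by $e_x$ and the second by $e_z$. We obtain
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma e_g&\in\Span\{e_{x''-x}:x''\in A\cap C\cap\Gamma\},\\
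1-\gamma&\in\Span\{e_{x''-z}:x''\in A\cap C'\cap\Gamma\}.
\end{aligned}
\end{equation}
All the differences on the right have order dividing $rd/p$. So $\gamma e_g$
and $\gamma$ are constant on classes modulo $rd/p$. On the other hand, $g$ has
$p$-level $j$, so $e_g$ takes $p$ distinct values on $\mathcal L$.

In (a), we have $\gamma(y)=\gamma(y')$ and
$\gamma(y)e_g(y)=\gamma(y')e_g(y')$. This forces $\gamma(y)=0$.

In (b), one of $A\cap C\cap\Gamma$ and $A\cap C'\cap\Gamma$ is contained in
$F$. The corresponding differences in \eqref{eq:gamma} have order dividing
$d/p$. Hence one of the functions $\gamma e_g$ and $\gamma$ is constant on
$\mathcal L$. Since $r<p$, two points of $\mathcal L$ have the same
$r$-coordinate. By (a), that constant is zero.
\end{proof}

\subsection{The other fibers in the class}

\begin{lemma}\label{lem:corners}
If $\mu$ does not vanish at the elements of order $dr$, then the points of
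$(A\cap\Gamma)\setminus F$ have at most one type.
\end{lemma}

\begin{proof}
By \eqref{eq:zeros}, two points of $A\cap\Gamma$ in different fibers have types
with a common entry. Choose $x,x'\in F$ whose types differ in both entries.
Name the digit values so that these types are $(0,0)$ and $(1,1)$. The names
are only labels. Write $C_i$ and $D_l$ for the corresponding classes modulo
$p^j$ and $q^k$, so that $C_i\cap D_l$ is the set of points of $\Gamma$ of type
$(i,l)$.

Every point of $(A\cap\Gamma)\setminus F$ has type $(0,1)$ or $(1,0)$. Suppose
both occur. These two types have no common entry, so all such points lie in a
single fiber. Moreover, every point of $F$ has type $(0,0)$ or $(1,1)$. Thus
only the labels $0,1$ occur in $A\cap\Gamma$, and the nonempty set
\[
\Omega=A\cap C_0\cap D_1
\]
lies in one fiber. Since $p,q\ge3$, we can choose $z\in\Gamma$ of type $(2,2)$
with the same $r$-coordinate as $F$. Put $w=P_\Omega e_z$. For $x''\in\Omega$
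the difference $z-x''$ has order $dr$, so $w\ne0$.

\smallskip
\noindent\textit{A translate of $w$ stays in $V_\Omega$.}
Let $h$ be the $q$-part of $z-x$. Put $z_1=z-h$ and $w_1=P_\Omega e_{z_1}$.
The point $z_1$ has type $(2,0)$, and $z_1-x$ is a $p$-element. By
\eqref{eq:split} at $(p,j)$,
\[
e_{z_1}\in V_{C_0\cup C_2}.
\]
By \eqref{eq:split} at $(q,k)$,
\[
P_{D_1}T_h=P_{D_1}T_h(P_{D_1}+P_{D_1-h}).
\]
The class $D_1-h$ is neither $D_1$ nor $D_0$, because $D_0+h=D_2$. It therefore
misses $A\cap(C_0\cup C_2)$. Also $A\cap(C_0\cup C_2)\cap D_1=\Omega$. It
follows that
\begin{equation}\label{eq:contract}
w=P_\Omega T_he_{z_1}=P_\Omega T_hw_1,
\end{equation}
and so $\|w\|\le\|w_1\|$.

The derivation of \eqref{eq:contract} used only the position of the points of
$A$, so it is valid for every spectrum of $A$. Applied to $uB$, where $u$ is a
unit modulo $N$, it gives
\[
\sum_{x''\in\Omega}|\mu(u(z-x''))|^2
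\le\sum_{x''\in\Omega}|\mu(u(z_1-x''))|^2.
\]
All the elements $z-x''$ and $z_1-x''$ have order $dr$. The two sides therefore
have the same sum over $u$, and equality holds for each $u$. Thus
$\|w\|=\|w_1\|$, and \eqref{eq:contract} yields $w=T_hw_1$. In particular,
$T_{-h}w\in V_\Omega$.

Now let $g$ be the $p$-part of $z-x'$. The point $z-g$ has type $(1,2)$ and
differs from $x'$ by a $q$-element, so $e_{z-g}\in V_{D_1\cup D_2}$. The class
$C_0-g$ is neither $C_0$ nor $C_1$, because $C_1+g=C_2$. The same argument with
the primes interchanged gives $T_{-g}w\in V_\Omega$.

\smallskip
\noindent\textit{The contradiction.}
Fix $x_0\in\Omega$. Differences of points of $\Omega$ have order dividing
$d/(pq)$. Every function in $V_\Omega$ is therefore $e_{x_0}$ times a function
that is constant on classes modulo $d/(pq)$. Choose $y\in B$ with $w(y)\ne0$.
Since $w$, $e_{-g}w$, and $e_{-h}w$ all lie in $V_\Omega$, both $e_g$ and $e_h$
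are constant on the points of $B$ congruent to $y$ modulo $d/(pq)$. But $e_g$
is nonconstant on every $p$-line, and $e_h$ is nonconstant on every $q$-line.
This contradicts \eqref{eq:online}.
\end{proof}

\begin{lemma}\label{lem:choice}
For each $y\in B$, at least one of the two levels $(p,j)$ and $(q,k)$ has the
property that it is active at $(x,y)$ for all $x\in F$.
\end{lemma}

\begin{proof}
If $\mu$ does not vanish at the elements of order $dr$, combine
\eqref{eq:online}, Lemma~\ref{lem:corners}, and Lemma~\ref{lem:along}(b).
Otherwise, for $z$ of order $d$,
\[
\sum_{y'\in B}\chi(z,y')\zeta_r^{sy'_r}=0\qquad(s\in\Z_r).
\]
By Fourier inversion in $s$, the sum of $\chi(z,\cdot)$ over each fiber of $B$
is zero. Lemma~\ref{lem:lines} gives a line through $y$ inside its own fiber,
and Lemma~\ref{lem:along}(a) applies.
\end{proof}

\section{Counting and the case of equality}\label{sec:count}

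\subsection{Two unbounded exponents}

\begin{lemma}\label{lem:two}
If $N=p^aq^br$ with primes $r<p<q$ and $r\mid n$, then $A$ tiles $G$.
\end{lemma}

\begin{proof}
Fix $y\in B$. We build a digit tree on each fiber of $A$ so that a branching
vertex $F$ always reads a level active at $(x,y)$ for all $x\in F$. There are
three possibilities at a vertex $F$ that is not a leaf.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some available digit is constant on $F$. We read it, and $F$ does not
branch.
\item Only one level is available, say $(p,j)$, and its digit is nonconstant.
Then each $x\in F$ differs from another point of $F$ by a $p$-element of
$p$-level $j$. By \eqref{eq:partner}, $Q_{p,j}e_x=e_x$. We read this level.
\item Two levels are available and both digits are nonconstant. We read a level
supplied by Lemma~\ref{lem:choice}.
\end{enumerate}
Write $S_y(x)$ and $L_y(x)$ for the resulting quantities of
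Section~\ref{sec:trees}. Let $\Sigma(x,y)$ be the set of levels of $p$ and $q$
that are active at $(x,y)$. By construction, $S_y(x)\subseteq\Sigma(x,y)$.

Use Lemma~\ref{lem:kraft}(a), this inclusion, \eqref{eq:activecount}, and
Theorem~\ref{thm:rank}, in that order. We get
\begin{align*}
n^2\log\frac nr
&\le\sum_{y\in B}\sum_{x\in A}\log L_y(x)
 \le\sum_{y\in B}\sum_{x\in A}\sum_{(\ell,i)\in\Sigma(x,y)}\log\ell\\
&\le n\log p\sum_j\rank Q_{p,j}+n\log q\sum_k\rank Q_{q,k}\\
&\le n^2\log\bigl(p^{v_p(n)}q^{v_q(n)}\bigr).
\end{align*}
Since $r\mid n$, the last expression is at most the first. Every inequality is
therefore an equality. Hence $S_y(x)=\Sigma(x,y)$ for all $x,y$, and equality
holds in Lemma~\ref{lem:kraft}(a) for each $y$. In particular, all the trees
are balanced.

By Lemma~\ref{lem:unique}, $\Sigma(x,y)$ does not depend on $y$. The same
argument applies to $(B,A)$. Lemma~\ref{lem:dual} then shows that
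$\Sigma(x,y)$ does not depend on $x$ either. Lemma~\ref{lem:kraft}(b) gives a
tiling.
\end{proof}

\subsection{One unbounded exponent and the prime \texorpdfstring{$2$}{2}}

In this subsection we use digit trees with $b=0$. Each fiber then has only one
tree. A level $(p,j)$ belongs to $S(x)$ exactly when $x-x'$ has $p$-level $j$
for some $x'$ in the fiber of $x$. The first lemma is a known fiber count;
compare~\cite[Proposition~4.2]{FKMS}.

\begin{lemma}\label{lem:one}
Let $p$ be any prime. If $N=p^aM$ with $p\nmid M$ and $M\mid n$, then $A$
tiles $G$.
\end{lemma}

\begin{proof}
Put $S=\bigcup_{x\in A}S(x)$. For $(p,j)\in S$, equation \eqref{eq:zeros} shows
that the cyclotomic polynomial $\Phi_{p^{a+1-j}}$ divides
$\sum_{y\in B}X^{y_p}$. Evaluation at $1$ gives $p^{|S|}\mid n$. Thus
$L(x)\le p^{|S|}\le n/M$ for all $x$. By Lemma~\ref{lem:kraft}(a), these are
equalities. So $S(x)=S$ for all $x$, and Lemma~\ref{lem:kraft}(b) applies.
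\end{proof}

\begin{lemma}\label{lem:even}
Let $N=2^cp^aM$, where $p$ is an odd prime and $p\nmid M$. If $n$ is odd and
$M\mid n$, then deletion of the $2$-coordinate is injective on $A$, and the
image tiles the cyclic group of order $p^aM$.
\end{lemma}

\begin{proof}
Since $n$ is odd, $\cO$ has a maximal ideal $\fm$ containing $2$. A tilde will
denote reduction modulo $\fm$. Roots of unity of $2$-power order reduce to $1$,
so $\widetilde e_z$ does not depend on the $2$-coordinate of $z$. The character
matrix $U$ has inverse $n^{-1}U^*$ over $\cO$, so $\widetilde U$ is invertible.
It has no repeated row or column. Hence deletion of the $2$-coordinate is
injective on $A$ and on $B$.

Let $A_j$ be the set of $x\in A$ for which some $x'\in A$ is congruent to $x$
modulo $M$ and $x-x'$ has $p$-level $j$. For such a pair, $x$ and $x'+g$ in
\eqref{eq:partner} differ only in the $2$-coordinate. Reducing that identity
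gives
\begin{equation}\label{eq:fixA}
\widetilde Q_{p,j}\widetilde e_x=\widetilde e_x\qquad(x\in A_j).
\end{equation}
Define $B_j\subseteq B$ in the same way, using $p$-level $a+1-j$. Apply
\eqref{eq:fixA} to the pair $(B,A)$ and the complex conjugate of $\fm$, and
then apply $\Psi$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:fixB}
\widetilde Q_{p,j}\one_y=\one_y\qquad(y\in B_j).
\end{equation}

The vectors in \eqref{eq:fixA} are linearly independent, and reduction cannot
increase rank. Lemma~\ref{lem:kraft}(a) for the image of $A$, followed by
Theorem~\ref{thm:rank}, gives
\[
n\log_p\frac nM\le\sum_j|A_j|\le\sum_j\rank\widetilde Q_{p,j}
\le n\,v_p(n)\le n\log_p\frac nM.
\]
Equality holds throughout, and the same is true with $B_j$ in place of $A_j$.
Therefore, over the field $\cO/\fm$,
\[
\Span\{\widetilde e_x:x\in A_j\}=\Ran\widetilde Q_{p,j}
=\Span\{\one_y:y\in B_j\}.
\]
No coordinate of $\widetilde e_x$ is zero. If $A_j\ne\varnothing$, it follows
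that $B_j=B$, and comparison of dimensions gives $A_j=A$. Thus $S(x)$ is the
same for all points in the image of $A$. Lemma~\ref{lem:kraft}(b) completes
the proof.
\end{proof}

\subsection{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose a quotient map is injective on $A$ and the image of $A$ tiles the
quotient. Then the full preimage of a tiling complement is a tiling complement
for $A$. By Lemma~\ref{lem:remove}, we may therefore remove, one at a time, all
odd primes that divide $N$ and do not divide $n$. This leaves $N=2^cN_A$, where
$c=0$ unless $n$ is odd.

In cases (i) and (ii) we have $c=0$. In case (i), $r$ divides $N_A$ and hence
$n$, so Lemma~\ref{lem:two} applies. In case (ii) we use the theorem that every
spectral subset of $\Z_{p^aq^b}$ tiles that group
(\cite[Theorem~1]{SW}, \cite[Corollary~1.4]{FK}).

In case (iii), Lemma~\ref{lem:one} applies if $c=0$. If $c>0$, then $n$ and
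$N_A$ are odd. Either $p$ is odd, or $a=0$ and we may replace $p$ by an odd
prime not dividing $M$. Lemma~\ref{lem:even} now applies.
\end{proof}

\begin{proof}[Proof of the corollary]
In (a), $N$ is odd and $N_A$ falls under (i) or (ii). In (b), $N_A$ falls under
(iii). So spectral sets tile in these groups. At most two primes divide $N$
more than once, so the cardinalities of a tile and its complement share at most
two prime divisors. Tiles are therefore spectral by the results
of~\cite{CM,Laba,LL} recalled in the introduction.

For (c), translate a spectrum of $A$ so that it contains $0$. Fu and
Song~\cite[Theorem~1.2]{FS} proved that such a spectrum of a finite set of
integers lies in $N^{-1}\Z/\Z$ for some $N$. The rows of the character matrix
are distinct, so $A$ maps injectively onto a spectral subset of $\Z_N$. If
$|A|$ is even, case (ii) applies to this image. If $|A|$ is odd, case (iii)
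applies with $M=1$. A tiling of $\Z_N$ lifts to a periodic tiling of $\Z$ by
$A$. The converse follows from~\cite{CM,Laba}.
\end{proof}

\section*{Declaration on the use of generative AI}

The arguments and the text of this paper were produced by an AI system. They
have not been refereed.

\end{document}
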